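# Euler tours in sparse hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Euler's theorem for hypergraph expanders. For $k\ge4$, a $k$-uniform local spectral expander whose positive codegrees are at least polylogarithmic has a tight Euler tour if and only if its degrees are divisible by $k$ and an explicit first homology class vanishes. The same holds for $k=3$ under one further robustness assumption. As a consequence, the codegree theorems for Euler tours hold inside random hypergraphs of density $(\log n)^{O(1)}/n$, which is optimal up to the logarithmic factor.

The proof uses absorbers obtained by Fourier analysis, and needs no gadgets.

## 1. Introduction

A *tour* in a $k$-uniform hypergraph (or $k$-graph) $H$ is a cyclic sequence of vertices in which every $k$ consecutive vertices form an edge and no edge occurs twice. It is an *Euler tour* if every edge occurs. A $k$-graph with an Euler tour is *vertex-divisible*, meaning that all its vertex degrees are divisible by $k$. For connected graphs the converse is Euler's theorem. In contrast, Lonc, Naroski and Rzążewski [12] showed that deciding whether a $3$-graph has an Euler tour is NP-complete.

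Chung, Diaconis and Graham [2] conjectured that divisibility suffices for large complete $k$-graphs. Glock, Joos, Kühn and Osthus [5] proved this, and more generally treated dense quasirandom $k$-graphs. Piga and Sanhueza-Matamala [14] showed that minimum codegree $(2/3+o(1))n$ suffices for $k=3$, and that a further divisibility obstruction makes this sharp. Lo, Piga and Sanhueza-Matamala [11] extended the upper bound to all $k$, and asked whether the threshold exceeds $1/2$ for some $k\ge4$.

All these results need codegrees linear in $n$, and they proceed through decompositions into tight cycles of bounded length. This route is closed in sparse hypergraphs, where most edges may lie in no such cycle. Here we identify the obstruction to Euler tours in expanders, and show that it is the only one as soon as the codegrees are polylogarithmic.

A *face* of $H$ is a subset of an edge. Let $\delta^+(H)$ be the minimum degree of a face of size $k-1$. For a face $S$ with $0\le|S|\le k-2$, the *link graph* $L(S)$ consists of the pairs $xy$ outside $S$ such that $S\cup xy$ is a face, where $xy$ has weight $\deg_H(S\cup xy)$. We call $H$ a *$\gamma$-expander* if, for every such $S$, all eigenvalues of the random walk on $L(S)$ except the top one lie in $[-1+\gamma,1-\gamma]$. This is the usual two-sided local spectral expansion, with an arbitrarily small gap $\gamma>0$.

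The faces of $H$ form a simplicial complex. Choose a vertex $a_e$ in each edge $e$, and consider the $1$-chain
$$\sigma(H)=\sum_{e\in H}\ \sum_{v\in e\setminus\{a_e\}}[a_e,v].$$
Changing $a_e$ to $a'_e$ alters $\sigma(H)$ by boundaries of triangles and a multiple of $k[a_e,a_e']$. If $H$ is vertex-divisible, then $\sigma(H)$ is a cycle modulo $k$. Put $k'=k$ for odd $k$ and $k'=k/2$ for even $k$. The *tour class* of a vertex-divisible $H$ is the class of $\sigma(H)$ in the first homology group with coefficients in $\mathbb Z_{k'}$.

For $k=3$, call $F\subseteq H$ *full* if the boundaries of the edges of $F$ span the same space over $\mathbb F_3$ as those of $H$. This is the two-dimensional analogue of containing a spanning tree.

**Theorem 1.1.** *There is an absolute constant $C$ such that the following holds. Let $k\ge3$, let $0<\gamma\le1$, and let $H$ be a $k$-uniform $\gamma$-expander on $n$ vertices with*
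$$\delta^+(H)\ge D:=\big\lceil(k!\,\gamma^{-k}\log n)^C\big\rceil .$$
*If $k=3$, suppose also that $H$ has $D$ edge-disjoint full subgraphs. Then $H$ has an Euler tour if and only if it is vertex-divisible and its tour class is zero.*

Both conditions can be tested by linear algebra. If every three vertices lie in an edge, the homology group is trivial and divisibility alone suffices. For $k\ge4$ this follows from positive minimum codegree, but for $k=3$ it does not, which explains the special role of $3$-graphs.

Our main application is to the binomial random $k$-graph $G^{(k)}(n,p)$. Put $\delta_3=2/3$, and $\delta_k=1/2$ for $k\ge4$.

**Theorem 1.2.** *There is an absolute constant $C'$ such that for all fixed $k\ge3$ and $\varepsilon>0$, and $p\ge(\log n)^{C'}/n$, the following holds with high probability. Every vertex-divisible spanning subgraph of $G^{(k)}(n,p)$ with minimum codegree at least $(\delta_k+\varepsilon)pn$ has an Euler tour.*

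**Corollary 1.3.** *For $k$ and $p$ as above, with high probability $G^{(k)}(n,p)$ has a tour containing all but at most $kn$ of its edges.*

The density is optimal up to the logarithmic factor, since for $p=o(1/n)$ almost every edge shares $k-1$ vertices with no other edge. The constants $\delta_k$ cannot be lowered, already for $p=1$ [11, 14]. In passing, the case $p=1$ gives a negative answer to the question from [11] mentioned above.

### 1.1. Proof ideas

We must order every edge so that each ordered $(k-1)$-tuple begins as many edges as it ends. This is a system of linear equations with one discrete choice per edge. The Lattice lemma shows that our two conditions make it solvable when arbitrary integer coefficients are allowed. Random choices solve it approximately. The difficulty is to remove the error exactly.

We first use the Prékopa–Leindler inequality to show that the set of vectors attainable by a small reserved subgraph carries an almost translation-invariant measure. Conditioning on the sum of two such measures produces an absorber. A Lindeberg replacement argument shows that this absorber cancels most of any random error *of mean zero*. Finally, a flow converts an arbitrary small error into one of mean zero. Each round halves the error, so it vanishes after logarithmically many rounds.

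Fourier analysis was used to solve systems of this type by Kuperberg, Lovett and Peled [8]. Their local limit theorem needs the number of variables to exceed a power of the number of equations, whereas our ratio may be polylogarithmic. Passing from almost-invariance to a statement about sumsets is in the spirit of Croot and Sisask [3]. Reserving a spanning connected subgraph to join the tours follows [5].

### 1.2. Organisation

Section 2 treats the obstruction. In Section 3 we state four key lemmata and deduce Theorem 1.1. They are proved in Sections 4 to 7. Section 8 deals with random hypergraphs, and Section 9 contains open questions.

### 1.3. Notation

We identify a hypergraph with its edge set. A *$q$-random subgraph* keeps each edge independently with probability $q$. We write $\|t\|$ for the distance from $t$ to $\mathbb Z$, and use $4\|t\|\le|\exp(2\pi it)-1|\le2\pi\|t\|$. Besides the Chernoff–Hoeffding bounds, we need two standard results.

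*Cheeger's inequality* (see [9]). Consider a weighted graph, with loops allowed and weighted degrees $w(u)$. Suppose that every vertex set $U$ sends weight at least $\kappa\min\{w(U),w(\overline U)\}$ to its complement. Then the spectral gap is at least $\kappa^2/2$. Equivalently,
$$\sum_{uv}w_{uv}|\phi(u)-\phi(v)|^2\ge\frac{\kappa^2}2\sum_uw(u)|\phi(u)-\bar\phi|^2$$
for all $\phi$, where $\bar\phi$ is the $w$-weighted mean. Conversely, a gap of $\gamma$ gives the cut condition with $\kappa=\gamma/2$.

*The Prékopa–Leindler inequality* (see [4]). If $f_0,f_1,f_2\ge0$ are integrable on $\mathbb R^M$ and $f_0(\frac{x+y}2)\ge\sqrt{f_1(x)f_2(y)}$ for all $x,y$, then $\int f_0\ge\sqrt{\int f_1\int f_2}$.

## 2. The obstruction

**Proposition 2.1.** *If $H$ has an Euler tour, then its tour class is zero.*

*Proof.* Let $v_1\cdots v_m$ be the tour, and take $a_e=v_i$ for $e=v_i\cdots v_{i+k-1}$. For $j<k$, the chain $[v_i,v_{i+j}]$ is homologous to $\sum_{l=0}^{j-1}[v_{i+l},v_{i+l+1}]$. Thus $\sigma(H)$ is homologous to $\binom k2\sum_i[v_i,v_{i+1}]$, and $k'$ divides $\binom k2$. ∎

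The class can be non-zero even in dense expanders. The next example is adapted from [14], whose invariant for $k=3$ is the pairing of the tour class with the cocycle used below.

**Proposition 2.2.** *For each $k\ge3$ there are $\gamma>0$ and arbitrarily large vertex-divisible $k$-uniform $\gamma$-expanders with $\delta^+\ge2n/3-O(1)$ and non-zero tour class.*

*Proof.* Take disjoint sets $V_1,V_2,V_3$ of the same large size, divisible by $k$. The $k$-sets meeting at most two of them form a regular $k$-graph. Delete between $1$ and $k$ edge-disjoint perfect matchings, with every edge inside a part, to obtain a vertex-divisible $H^1$.

Pick a deleted edge $S_i\cup v_i\subseteq V_i$ for each $i$. Obtain $H^2$ from $H^1$ by restoring these three edges and deleting the three edges $S_i\cup v_{i+1}$, with indices modulo $3$. The degrees do not change.

Both $k$-graphs have the required codegree. Up to boundedly many missing edges at each vertex, every link graph is complete or is the union of cliques on $V_{i-1}\cup V_i$ and $V_i\cup V_{i+1}$. Its weights are comparable, so Cheeger's inequality on its bipartite double cover gives the expansion.

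Let $T(a,b)=-T(b,a)=1$ for $a\in V_3$ and $b\in V_1$, and let $T=0$ otherwise. This is a cocycle, and its values on $\sigma(H^1)$ and $\sigma(H^2)$ differ by $1$ modulo $k'$. So one of the two tour classes is non-zero. ∎

## 3. Absorption and proof of the main result

Let $\Omega$ be the set of ordered faces of size $k-1$. For $u\in\Omega$ let $d(u)$ be its degree in $H$, and put $\operatorname{vol}(U)=\sum_{u\in U}d(u)$.

An *arc* of an edge is an ordering $\alpha=v_1\cdots v_k$ of it. We direct it from $\alpha^-=v_1\cdots v_{k-1}$ to $\alpha^+=v_2\cdots v_k$, and set $\partial\alpha=\mathbf 1_{\alpha^+}-\mathbf 1_{\alpha^-}\in\mathbb Z^\Omega$. Each edge containing $u$ has exactly one arc leaving $u$ and one entering $u$. Hence $\mathbb E\,\partial\alpha=0$ for a uniformly random arc of any edge.

An *orientation* $o$ selects one arc $o(e)$ of every edge, and its *imbalance* is $\partial o=\sum_e\partial o(e)$. If $\partial o=0$ and the digraph $o(H)$ on $\Omega$ is connected, then an Euler circuit of $o(H)$ is an Euler tour of $H$.

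A *switch* is a vector $\partial\alpha-\partial\alpha'$, where $\alpha$ and $\alpha'$ are arcs of the same edge. For $F\subseteq H$, let $\Lambda(F)$ be the lattice generated by the switches of the edges of $F$. The cyclic shifts $\alpha_1,\dots,\alpha_k$ of an arc $\alpha$ form a directed cycle, so
$$k\,\partial\alpha=\sum_{i=1}^k(\partial\alpha-\partial\alpha_i)\in\Lambda(H).\tag{3.1}$$

Call a hypergraph *locally connected* if all its link graphs are connected and non-bipartite. Equivalently, it is a $\gamma'$-expander for some $\gamma'>0$.

**Lemma 3.1 (Lattice lemma).** *Let $H$ be a locally connected $k$-graph, where $k\ge3$.*

1. *If $H$ is vertex-divisible and its tour class is zero, then $\partial o\in\Lambda(H)$ for every orientation $o$.*
2. *Let $F\subseteq H$ be locally connected, with the same faces of size $k-1$ as $H$. If $k=3$, suppose also that $F$ is full. Then $\Lambda(F)=\Lambda(H)$.*

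For the next two lemmata, let $H$ be as in Theorem 1.1. Put $\Theta=\lceil k!\gamma^{-k}\log n\rceil^{C_0}$ for a large absolute integer $C_0$. Then $\Theta$ exceeds any absolute constant we need, and
$$\Theta\ge k!,\qquad \Theta\ge k^3(2/\gamma)^k,\qquad \operatorname{vol}(\Omega)=k!|H|\le n^k\le\exp(\Theta).$$
Taking $C$ large makes $D$ exceed any fixed power of $\Theta$.

Given an orientation $o$, call $F\subseteq H$ *$q$-typical* if

- **(T1)** each $u\in\Omega$ lies in at most $2qd(u)$ edges of $F$;
- **(T2)** for each $U\subseteq\Omega$, at least $\frac q{8\Theta^2}\min\{\operatorname{vol}U,\operatorname{vol}\overline U\}$ arcs of $o(F)$ leave $U$;
- **(T3)** $\Lambda(F)=\Lambda(H)$.

**Lemma 3.2 (Sampling lemma).** *Let $qD\ge\Theta^5$, let $o$ be a uniformly random orientation, and let $F$ be an independent $q$-random subgraph of $H$. Then $F$ is $q$-typical with probability at least $1-\exp(-\Theta)$.*

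**Lemma 3.3 (Flow lemma).** *Let $F$ be $q$-typical. Then $o(F)$ is strongly connected, with diameter at most $\Theta^4$. Moreover, suppose that $y\in\mathbb Z^\Omega$ has sum zero and $|y(u)|\le qd(u)/(16\Theta^2)$ for all $u$. Then there is $J\subseteq F$ with*
$$\sum_{e\in J}\partial o(e)=y\qquad\text{and}\qquad|J|\le\Theta^4\sum_u|y(u)|.$$

The last lemma does not involve hypergraphs. Fix integers $R\ge k$ and $M\le\exp(R)$, and a lattice $\Lambda$ with $k\mathbb Z^M\subseteq\Lambda\subseteq\mathbb Z^M$. A *system* $A$ is a family of at most $\exp(R)$ non-empty sets $X_e\subseteq\mathbb Z^M$ with the following properties: each has size at most $R$, and any two elements of the same set differ by a vector of $\Lambda$ of $\ell_1$-norm at most $R$.

Let $\Sigma(A)=\sum_eX_e$ be the sumset. For $\theta\in\mathbb R^M$, put
$$\mathcal E_e(\theta)=\frac1{|X_e|^2}\sum_{x,x'\in X_e}\|\langle\theta,x-x'\rangle\|^2,\qquad\mathcal E(\theta)=\sum_e\mathcal E_e(\theta).$$
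We call $A$ *$K$-rich* if

- **(R1)** $\mathcal E(\theta)\ge K\sum_{j=1}^M\|k\theta_j\|^2$ for all $\theta\in\mathbb R^M$;
- **(R2)** $A$ has $K$ disjoint subfamilies, in each of which the differences $x-x'$ with $x,x'\in X_e$ generate $\Lambda$.

Let $\mathcal G=-\mathcal G$ be a generating set of $\Lambda$ which contains $k\mathbf e_1,\dots,k\mathbf e_M$ and consists of vectors of $\ell_1$-norm at most $R$. For $v\in\Lambda$, let $|v|_{\mathcal G}$ be the least number of elements of $\mathcal G$, with repetition, whose sum is $v$.

**Lemma 3.4 (Absorber lemma).** *There is an absolute integer $c_0$ such that the following holds for $0<\varepsilon<1$ and $K\ge(R/\varepsilon)^{c_0}$. Let $A$ be the disjoint union of $2r$ systems which are $K$-rich, where $2^r>|\mathcal G|$. Then there is $a_0\in\Sigma(A)$ with this property. If $\xi_1,\dots,\xi_h$ are independent random elements of $\mathcal G\cup\{0\}$, each taking at most $R$ values, and $z=\sum_i\xi_i$ has mean zero, then*
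$$\mathbb E\min_{a\in\Sigma(A)}|z+a-a_0|_{\mathcal G}\le\varepsilon h.$$

*Proof of Theorem 1.1.* Necessity follows from Proposition 2.1. So suppose that $H$ is vertex-divisible with zero tour class, and write $\Lambda=\Lambda(H)$. Set
$$r=5\Theta,\quad R=\Theta^5,\quad\eta=\Theta^{-5},\quad\varepsilon=\Theta^{-7},\quad K=(R/\varepsilon)^{c_0},$$
$$q_B=\Theta^{-2},\quad q_A=\Theta^{-8},\quad q_0=q_A/(K\Theta^9).$$
We may assume that $q_0D\ge\Theta^5$.

*Step 1: Reserving subgraphs.* Take a uniformly random orientation $o$. By assigning labels to the edges independently, choose the following pairwise edge-disjoint subgraphs:

- $q_B$-random subgraphs $B_0,\dots,B_r$;
- $q_A$-random subgraphs $A_{i,j}$ for $i\in[r]$ and $j\in[2r]$, each split into $K$ subgraphs which are $(q_A/K)$-random.

Independently, take a $q_0$-random subgraph $F_0$. By Lemma 3.2 and Hoeffding's inequality, we can fix an outcome in which all these subgraphs are typical with their respective parameters, and $|\partial o(u)|\le\eta d(u)/2$ for all $u$.

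*Step 2: Setting the absorbers.* By Lemma 3.3, $o(F_0)$ contains a spanning tree $\mathcal T$ of depth at most $\Theta^4$. The vectors $\partial\alpha$ with $\alpha\in\mathcal T$ form a basis of the integer vectors on $\Omega$ with sum zero. We use this basis to identify those vectors with $\mathbb Z^M$.

Every switch then has $\ell_1$-norm at most $4\Theta^4\le R$, and $k\mathbb Z^M\subseteq\Lambda$ by (3.1). Let $X_e$ be the set of vectors $\partial\alpha$ for the arcs $\alpha$ of $e$. In this way every subgraph of $H$ becomes a system.

We claim that each $A_{i,j}$ is $K$-rich. Property (R2) follows from (T3). For (R1), represent $\theta\in\mathbb R^M$ by a real function on $\Omega$, so that its coordinates are $\langle\theta,\partial\alpha\rangle$ for $\alpha\in\mathcal T$. Put $\phi(u)=\exp(2\pi ik\theta(u))$ and $V=\sum_ud(u)|\phi(u)-\bar\phi|^2$, where $\bar\phi$ is the $d$-weighted mean. By (T1) for $F_0$,
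$$\sum_{\alpha\in\mathcal T}|\phi(\alpha^+)-\phi(\alpha^-)|^2\le4q_0V.$$
Add loops to $o(A_{i,j})$ so that each $u$ has weighted degree $2q_Ad(u)$. By (T2), Cheeger's inequality applies with $\kappa=1/(16\Theta^2)$, and gives
$$\sum_{\alpha\in o(A_{i,j})}|\phi(\alpha^+)-\phi(\alpha^-)|^2\ge q_A\Theta^{-5}V.$$
Also, (3.1) and Cauchy–Schwarz give $\|k\langle\theta,\partial\alpha\rangle\|^2\le\Theta^3\mathcal E_e(\theta)$ for every arc $\alpha$ of $e$. Combining the three bounds, we obtain
$$\sum_{\alpha\in\mathcal T}\|k\langle\theta,\partial\alpha\rangle\|^2\le\frac{q_0\Theta^9}{q_A}\sum_{e\in A_{i,j}}\mathcal E_e(\theta),$$
which is (R1).

Let $\mathcal G$ consist of all switches and the vectors $\pm k\partial\alpha$ for $\alpha\in\mathcal T$. Then $|\mathcal G|\le(\Theta+2)\exp(\Theta)<2^r$. Apply Lemma 3.4 to each $A_i=\bigcup_jA_{i,j}$, and reorient $A_i$ so that its arcs sum to the resulting vector, which we call $a_i$.

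By (T1), any reorientation of $\bigcup_iA_i$ changes the imbalance at $u$ by at most
$$8r^2q_Ad(u)\le\eta d(u)/2.\tag{3.2}$$
So the current imbalance $y$ satisfies
$$y\in\Lambda\qquad\text{and}\qquad|y(u)|\le\eta d(u)\ \text{ for all }u,\tag{3.3}$$
where the first assertion is Lemma 3.1(1).

Write $y$ as an integer combination of switches, and reduce the coefficients modulo $k$. The difference between $y$ and the reduced combination lies in $k\mathbb Z^M$, and has $\ell_1$-norm at most $R|H|+kR|\mathcal G|$. Therefore
$$|y|_{\mathcal G}\le k|\mathcal G|+R|H|+kR|\mathcal G|<2^r.$$

*Step 3: Halving the imbalance.* In round $i\in[r]$ we reorient only edges of $A_i\cup B_i$, preserve (3.3), and at least halve $|y|_{\mathcal G}$. We may assume that $y\neq0$.

Note that $\sum_u|y(u)|\le2k|y|_{\mathcal G}$. By (3.3) and Lemma 3.3, there is $J\subseteq B_i$ with $\sum_{e\in J}\partial o(e)=y$ and $|J|\le2k\Theta^4|y|_{\mathcal G}$. Give each $e\in J$ an independent uniformly random arc $\alpha_e$. The imbalance becomes
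$$z=y+\sum_{e\in J}(\partial\alpha_e-\partial o(e))=\sum_{e\in J}\partial\alpha_e .$$

The last expression shows that $\mathbb Ez=0$. By Hoeffding's inequality, it also shows that with probability at least $3/4$ we have $|z(u)|\le\eta d(u)/2$ for all $u$.

In the middle expression, write $y$ as a sum of $|y|_{\mathcal G}$ constant generators. This exhibits $z$ as a sum of $h\le\Theta^6|y|_{\mathcal G}$ independent elements of $\mathcal G$, each taking at most $k!\le R$ values. By Lemma 3.4 and Markov's inequality, with probability at least $3/4$ there is $a\in\Sigma(A_i)$ with
$$|z+a-a_i|_{\mathcal G}\le4\varepsilon h\le|y|_{\mathcal G}/2.$$

Fix an outcome with both properties, and reorient $A_i$ so that its arcs sum to $a$. The new imbalance is $z+a-a_i$, and it satisfies (3.3) by (3.2).

*Step 4: Finish.* After $r$ rounds the imbalance is zero. The orientation of $B_0$ has not changed, so the final digraph is connected by Lemma 3.3. Hence $H$ has an Euler tour. ∎

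## 4. Sampling and flows

We begin with a standard local-to-global inequality (cf. [1, 7]). The *link* of a face $S$ is the hypergraph $\{e\setminus S:S\subseteq e\in H\}$. Links of $\gamma$-expanders are $\gamma$-expanders.

**Lemma 4.1.** *Let $X=(X_1,\dots,X_j)$ be a uniformly random ordered edge of a $j$-uniform $\gamma$-expander. Then every real function $f$ of $X$ satisfies*
$$\operatorname{Var}f\le(2/\gamma)^{j-1}\sum_{i=1}^j\mathbb E\operatorname{Var}\big(f\mid(X_l)_{l\ne i}\big).$$
*In particular, in a locally connected hypergraph, a function of ordered edges which is invariant under changing any single entry is constant.*

*Proof.* The case $j=1$ is trivial. Let $j\ge2$, assume that $\mathbb Ef=0$, and put $f_i=\mathbb E(f\mid X_i)$ and $s=\mathbb Ef_1^2+\mathbb Ef_2^2$. The expansion of $L(\emptyset)$ gives $\mathbb E(f_1+f_2)^2\le(2-\gamma)s$. Since $s=\mathbb E f(f_1+f_2)$, Cauchy–Schwarz yields $s\le(2-\gamma)\mathbb Ef^2$. Equivalently,
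$$\gamma\operatorname{Var}f\le\mathbb E\operatorname{Var}(f\mid X_1)+\mathbb E\operatorname{Var}(f\mid X_2).$$
Now apply induction in the links of $X_1$ and $X_2$. For the last assertion, apply the inequality to the indicators of level sets. ∎

*Proof of Lemma 3.2.* We show that each property fails with probability at most $\exp(-2\Theta)$. For (T1) this follows from Chernoff's bound.

For (T2), let $X$ be a uniformly random arc, let $\phi:\Omega\to\mathbb R$, and put $f=\phi(X^-)$. For each $i$, some cyclic shift of $X$ has a tail which omits $X_i$. The value of $\phi$ at this tail differs from $f$ by at most $k$ increments, each distributed as $\phi(X^+)-\phi(X^-)$. So Lemma 4.1 gives
$$\operatorname{Var}f\le k^3(2/\gamma)^{k-1}\,\mathbb E\big(\phi(X^+)-\phi(X^-)\big)^2\le\Theta\,\mathbb E\big(\phi(X^+)-\phi(X^-)\big)^2 .$$

Take $\phi=\mathbf 1_U$, and let $m=\min\{\operatorname{vol}U,\operatorname{vol}\overline U\}$. Equally many arcs enter and leave $U$, so at least $m/(4\Theta)$ leave it. The number of these in $o(F)$ is a sum of independent indicators with mean at least $qm/(4\Theta^2)$.

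If $j=\min\{|U|,|\overline U|\}$, then $m\ge Dj$. So (T2) fails for $U$ with probability at most $\exp(-\Theta^3j/32)$. There are at most $2\exp(\Theta j)$ such sets $U$, and a union bound applies.

For (T3) we check the hypotheses of Lemma 3.1(2). Let $S$ be a face of size $k-2$. The bipartite double cover of $L(S)$ has spectral gap at least $\gamma$ and minimum degree at least $D$. So a cut whose smaller side has $j$ vertices is crossed by lifts of at least $\gamma Dj/4$ distinct edges of $H$. The subgraph $F$ misses all these edges with probability at most $\exp(-\Theta^4j/4)$.

By a union bound over $S$ and the cuts, all these double covers remain connected in $F$, with the required probability. In that case $F$ has the same faces of size $k-1$ as $H$, and its link graphs for $|S|=k-2$ are connected and non-bipartite. The other link graphs change only in their weights. So $F$ is locally connected.

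It remains to show that $F$ is full when $k=3$. The argument is in the spirit of Karger's matroid sampling [6]. Consider the linear code in $\mathbb F_3^H$ formed by the coboundaries of $1$-cochains. A subgraph is full exactly when no non-zero codeword vanishes on it. Hence non-zero codewords have weight at least $D$.

A codeword of weight in $[jD,(j+1)D)$ has at most $j$ non-zero entries on one of the $D$ full subgraphs, and it is determined by its restriction to that subgraph. So there are at most $D(2|H|+1)^j\le\exp(3\Theta j)$ such codewords. Each vanishes on $F$ with probability at most $\exp(-qDj)$, and a union bound finishes the proof. ∎

*Proof of Lemma 3.3.* Consider any digraph on $\Omega$ in which each $u$ meets at most $2qd(u)$ arcs, and each $U$ has at least $\frac q{16\Theta^2}\min\{\operatorname{vol}U,\operatorname{vol}\overline U\}$ outgoing arcs. In such a digraph, the volume of an out-ball or in-ball grows by a factor of at least $1+1/(32\Theta^2)$ per step, until it exceeds $\operatorname{vol}(\Omega)/2$. Since $\operatorname{vol}(\Omega)\le\exp(\Theta)$, the diameter is at most $\Theta^4$. This applies in particular to $o(F)$.

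We build $J$ by augmenting paths, starting from $J=\emptyset$. Write $y_J=\sum_{e\in J}\partial o(e)$. We maintain that $y_J(u)$ lies between $0$ and $y(u)$ for every $u$.

Reversing the arcs of $J$ changes the number of arcs leaving $U$ by $\sum_{u\in U}y_J(u)=-\sum_{u\notin U}y_J(u)$. By (T2) and the bound on $y$, the resulting digraph satisfies the conditions of the first paragraph.

If $y_J\ne y$, take a path of length at most $\Theta^4$ in this digraph from some $u$ with $y_J(u)>y(u)$ to some $v$ with $y_J(v)<y(v)$. Replace $J$ by its symmetric difference with the path. This adds $\mathbf 1_v-\mathbf 1_u$ to $y_J$, so the process ends after $\sum_u|y(u)|/2$ steps. ∎

## 5. Lattice lemma

A subgroup of $\mathbb Z^\Omega$ is determined by its annihilator in $(\mathbb R/\mathbb Z)^\Omega$, so we describe that annihilator. For an antisymmetric function $T$ on ordered faces of size two, put $T(a,a)=0$ and
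$$\Delta(a,b,c)=T(a,b)+T(b,c)+T(c,a).$$

**Lemma 5.1.** *Let $F$ be a locally connected $k$-graph, where $k\ge3$, and let $\theta:\Omega\to\mathbb R/\mathbb Z$ annihilate $\Lambda(F)$. Then*
$$\theta(u_1\cdots u_{k-1})=\lambda(u_1)+\sum_{i=1}^{k-1}i\,T(u_1,u_i)$$
*for some $\mathbb R/\mathbb Z$-valued functions $\lambda$ and $T$. Here $T$ is antisymmetric, $kT=0$, $\Delta$ vanishes on all faces of size three, and $\lambda(b)-\lambda(a)=\binom k2T(a,b)$ for all faces $ab$.*

*Proof.* By assumption, $\theta(\alpha^+)-\theta(\alpha^-)$ is the same for all arcs $\alpha$ of a given edge of $F$.

*Step 1: Transpositions.* Fix a face $ab$. For an ordered edge $g=g_1\cdots g_{k-2}$ of its link and $c\in[k-2]$, put
$$t_c(g)=\theta(g_{c+1}\cdots g_{k-2}\,ab\,g_1\cdots g_{c-1})-\theta(g_{c+1}\cdots g_{k-2}\,ba\,g_1\cdots g_{c-1}).$$
For $c<k-2$, compare the arc $g_{c+1}\cdots g_{k-2}\,ab\,g_1\cdots g_c$ with the arc obtained by exchanging $a$ and $b$. This gives $t_c(g)=t_{c+1}(g)$.

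Since $t_c(g)$ does not involve $g_c$, the common value is invariant under changing any entry of $g$. By Lemma 4.1 it is a constant $T(a,b)$. Thus
$$\theta(\cdots ab\cdots)-\theta(\cdots ba\cdots)=T(a,b).\tag{5.1}$$

Let $S\cup ab$ be an edge, where $|S|=k-2$, and let $\mathbf s$ be an ordering of $S$. Comparing the arc $ab\mathbf s$ with $ba\mathbf s$, and the arc $\mathbf sab$ with $\mathbf sba$, gives
$$\theta(b\mathbf s)-\theta(a\mathbf s)=T(a,b)=\theta(\mathbf sa)-\theta(\mathbf sb).\tag{5.2}$$
By (5.1) we have $\theta(a\mathbf s)-\theta(\mathbf sa)=\sum_{s\in S}T(a,s)$, and likewise for $b$. So (5.2) yields $\sum_{s\in S}(T(b,s)-T(a,s))=2T(a,b)$, that is,
$$\sum_{s\in S}\Delta(a,b,s)=kT(a,b).\tag{5.3}$$

*Step 2: $T$ is a cocycle.* By (5.3), the function $g\mapsto\Delta(a,b,g_1)$ on ordered edges of the link of $ab$ is invariant under changing any entry. By Lemma 4.1, $\Delta(a,b,s)=h(a,b)$ does not depend on $s$.

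Since $\Delta$ is alternating, $h(a,b)=-h(s,b)$ for every edge $as$ of $L(b)$. This graph is connected and non-bipartite. So $h(\cdot,b)$ is a constant $h_b$ with $2h_b=0$.

Choose a face $S\ni b$ of size $k-2$, and an odd cycle $a_1\cdots a_m$ in $L(S)$. Then
$$h_b=mh_b=\sum_i\Delta(a_i,b,a_{i+1})=\sum_iT(a_{i+1},a_i)=0,$$
where the last sum telescopes by (5.2). Hence $\Delta=0$, and (5.3) gives $kT=0$.

*Step 3: The potential.* Put $\lambda(u)=\theta(u)-\sum_iiT(u_1,u_i)$ for $u\in\Omega$. Fix an edge $e$ and a vertex $a\in e$, so that $T(v,w)=T(a,w)-T(a,v)$ for $v,w\in e$.

By (5.1) and (5.2), the quantity $\theta(u)-\sum_iiT(a,u_i)$ is unchanged by transposing adjacent entries of $u$, and by replacing its first entry within $e$. So it is the same for all $u\in\Omega$ inside $e$. It equals $\lambda(u)-\binom k2T(a,u_1)$. Therefore
$$\lambda(u')-\lambda(u)=\binom k2T(u_1,u_1')$$
whenever $u$ and $u'$ lie in a common edge. Lemma 4.1, applied in the link of $u_1$, now shows that $\lambda(u)$ depends only on $u_1$. ∎

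*Proof of Lemma 3.1.* Let $\theta$ annihilate $\Lambda(F)$, where we take $F=H$ for part (1). Take $\lambda$ and $T$ from Lemma 5.1.

We claim that $\Delta$ vanishes on every triple inside an edge of $H$. For $k\ge4$, such a triple is a face of $F$. For $k=3$, the function $T$ takes values in a copy of $\mathbb F_3$, and $F$ is full.

Consequently, for $e\in H$ and $u\in\Omega$ inside $e$, we have $\theta(u)=\lambda(a_e)+\sum_iiT(a_e,u_i)$. Since $kT=0$, every arc $\alpha$ of $e$ satisfies
$$\langle\theta,\partial\alpha\rangle=-\sum_{v\in e}T(a_e,v).$$
The right-hand side does not depend on $\alpha$. So $\theta$ annihilates $\Lambda(H)$, which proves (2).

Summing over the edges gives $\langle\theta,\partial o\rangle=-\langle T,\sigma(H)\rangle$. For (1) we must show that this is zero. By assumption, $\sigma(H)$ is homologous to $k'c$ for an integer $1$-chain $c$. Hence $\langle T,\sigma(H)\rangle=\langle k'T,c\rangle$, which vanishes if $k$ is odd.

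If $k$ is even, then $k'T=\binom k2T$ is the coboundary of $\lambda$. So $\langle k'T,c\rangle=\langle\lambda,c'\rangle$, where $c'$ is the boundary of $c$. By vertex-divisibility, $k'c'\equiv0\pmod k$. Thus $c'=2w$ for an integer vector $w$ with sum zero. The function $2\lambda$ has zero coboundary, so it is constant. Hence $\langle\lambda,c'\rangle=\langle2\lambda,w\rangle=0$. ∎

## 6. Absorbers I: smoothing

We work in the setting of Lemma 3.4. For a finitely supported function $P$ on $\mathbb Z^M$, let $P^g(x)=P(x-g)$.

**Lemma 6.1.** *There is an absolute constant $c_1$ such that the following holds for $0<\varepsilon<1$ and $K\ge(R/\varepsilon)^{c_1}$. If $A$ is a $K$-rich system, then there is a probability measure $Q$ on $\Sigma(A)$ with $\|Q-Q^g\|_1\le\varepsilon$ for all $g\in\mathcal G$.*

*Proof.* Let $P$ be the law of a sum of independent uniform elements of the sets $X_e$, and put $Q=P^2/\|P\|_2^2$. By Cauchy–Schwarz, $\|Q-Q^g\|_1\le2\|P-P^g\|_2/\|P\|_2$.

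Let $b_e$ be the difference of two independent uniform elements of $X_e$. Then
$$W(\theta):=|\hat P(\theta)|^2=\prod_ew_e(\theta),\qquad w_e(\theta)=\mathbb E\cos2\pi\langle\theta,b_e\rangle\in[0,1].$$
Let $\Lambda^*$ be the dual lattice, so that $\mathbb Z^M\subseteq\Lambda^*\subseteq\frac1k\mathbb Z^M$. By Parseval's identity and $\Lambda^*$-periodicity, it suffices to prove
$$\int_{\mathbb R^M/\Lambda^*}W(\theta)\,|\exp(2\pi i\langle\theta,g\rangle)-1|^2\,d\theta\le\frac{\varepsilon^2}4\int_{\mathbb R^M/\Lambda^*}W(\theta)\,d\theta.\tag{6.1}$$

Choose $\tau$ so that $1/(2\tau)$ is a multiple of $k$ between $15R^2/\varepsilon$ and $30R^2/\varepsilon$. Then $\Lambda^*\subseteq2\tau\mathbb Z^M$. Let $\mathcal R\ni0$ be a set of representatives for $2\tau\mathbb Z^M/\Lambda^*$. The boxes $B_\vartheta=\vartheta+[-\tau,\tau]^M$ with $\vartheta\in\mathcal R$ tile $\mathbb R^M/\Lambda^*$. Let $m_\vartheta$ be the minimum of $\mathcal E$ on $B_\vartheta$.

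**Claim 6.2.** *For every $\vartheta\in\mathcal R$, we have $\int_{B_\vartheta}W\le\exp(-4m_\vartheta)\int_{B_0}W$.*

*Proof of claim.* For $x,x'\in B_\vartheta$, put $\mu=(x+x')/2\in B_\vartheta$ and $\nu=(x-x')/2\in B_0$. Since $R\tau\le1/6$, we have $\cos2\pi\langle\nu,b_e\rangle\ge1/2$. Using $1-\cos2\pi t\ge8\|t\|^2$ and $w_e\le1$, we obtain
$$\begin{aligned}\sqrt{w_e(x)w_e(x')}&\le\frac{w_e(x)+w_e(x')}2=\mathbb E\big[\cos2\pi\langle\mu,b_e\rangle\cos2\pi\langle\nu,b_e\rangle\big]\\&\le w_e(\nu)-4\mathcal E_e(\mu)\le w_e(\nu)\exp(-4\mathcal E_e(\mu)).\end{aligned}$$
Taking the product over $e$ gives $\sqrt{W(x)W(x')}\le\exp(-4m_\vartheta)W(\nu)$. Now apply the Prékopa–Leindler inequality with $f_1=W\mathbf 1_{B_\vartheta}$, $f_2(y)=f_1(-y)$ and $f_0=\exp(-4m_\vartheta)W\mathbf 1_{B_0}$. ∎

**Claim 6.3.** *We have $\sum_{\vartheta\in\mathcal R\setminus\{0\}}\exp(-4m_\vartheta)\le\varepsilon^2/20$.*

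*Proof of claim.* We encode each $\vartheta$ by a short record. Fix an element $x_e\in X_e$ for each $e$. Given $\vartheta$, choose $\theta\in B_\vartheta$ with $\mathcal E(\theta)=m_\vartheta$. Choose one of the $K$ subfamilies from (R2), say $F$, with $\sum_{e\in F}\mathcal E_e(\theta)\le m_\vartheta/K$. The record consists of the index of $F$ and the following *items*.

- (a) Each $e\in F$ such that $\|\langle\theta,x-x_e\rangle\|>1/(4k)$ for some $x\in X_e$. With it we list, for all $x\in X_e$, a nearest multiple of $1/(2k)$ to $\langle\theta,x-x_e\rangle$ modulo $1$.
- (b) Each $j\in[M]$ with $\vartheta_j\notin\frac1k\mathbb Z$, together with $\vartheta_j$ modulo $1/k$.

An item of type (a) has $\mathcal E_e(\theta)\ge1/(16R^4)\ge\tau^2$. An item of type (b) has $\|k\theta_j\|\ge\tau$. By the choice of $F$ and by (R1), the number $t$ of items therefore satisfies
$$t\le\frac{2m_\vartheta}{K\tau^2}.$$

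Suppose that $\vartheta$ and $\vartheta'$ have the same record. By (b), $\vartheta-\vartheta'\in\frac1k\mathbb Z^M$. By (a), for all $e\in F$ and $x\in X_e$,
$$\|\langle\vartheta-\vartheta',x-x_e\rangle\|\le\frac1{2k}+2R\tau<\frac1k.$$
These inner products lie in $\frac1k\mathbb Z$, so they are integers. The vectors $x-x_e$ generate $\Lambda$. Hence $\vartheta-\vartheta'\in\Lambda^*$, and so $\vartheta=\vartheta'$. The same argument, comparing with the zero vector, shows that a record without items forces $\vartheta=0$.

There are at most $\exp(R)(2k)^R+M/\tau\le\exp(3R^2)/\tau$ possible items. So the sum in the claim is at most
$$K\sum_{t\ge1}\big(\tau^{-1}\exp(3R^2-2K\tau^2)\big)^t.$$
Since $\tau\ge\varepsilon/(60R^2)$, this is at most $\varepsilon^2/20$ when $c_1$ is large. ∎

On $B_0$ we have $|\exp(2\pi i\langle\theta,g\rangle)-1|\le2\pi R\tau\le\varepsilon/5$. Elsewhere this quantity is at most $2$. By the two claims, the left-hand side of (6.1) is at most $(\varepsilon^2/25+\varepsilon^2/5)\int_{B_0}W$, which proves (6.1). ∎

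## 7. Absorbers II: proof of Lemma 3.4

Call a finitely supported random vector $U$, taking values in one coset of $\Lambda$, *$\delta$-smooth* if its law $P$ satisfies $\|P-P^g\|_1\le\delta$ for all $g\in\mathcal G$. We first show that adding a random vector of mean zero barely moves a smooth vector away from its support.

**Lemma 7.1.** *Let $U$ be $\delta$-smooth, and let $z=\xi_1+\dots+\xi_h$ be as in Lemma 3.4 and independent of $U$. Then*
$$\mathbb E\min_{u\in\operatorname{supp}U}|U+z-u|_{\mathcal G}\le128R^6\delta h.$$

*Proof.* Let $\psi$ be any function on the coset of $U$ which is $1$-Lipschitz with respect to $|\cdot|_{\mathcal G}$. For $v\in\Lambda$, put $\Phi(v)=\mathbb E\psi(U+v)-\mathbb E\psi(U)$. We show that $\Phi$ is close to a linear function.

The function $\psi(\cdot+v)-\psi(\cdot)$ is bounded by $|v|_{\mathcal G}$. Also, the laws of $U$ and $U+v'$ are at $\ell_1$-distance at most $\delta|v'|_{\mathcal G}$. Hence
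$$|\Phi(v+v')-\Phi(v)-\Phi(v')|\le\delta|v|_{\mathcal G}|v'|_{\mathcal G}.$$
By induction, $|\Phi(\sum_i v_i)-\sum_i\Phi(v_i)|\le\frac\delta2(\sum_i|v_i|_{\mathcal G})^2$.

Define the linear function $\ell(v)=\frac1k\sum_jv_j\Phi(k\mathbf e_j)$. Apply the last estimate to both sides of the identity
$$kv+\sum_{v_j<0}|v_j|\,k\mathbf e_j=\sum_{v_j>0}v_j\,k\mathbf e_j,$$
viewing each side as a sum of copies of $v$ and of the generators $k\mathbf e_j$. Since $\sum_j|v_j|\le R|v|_{\mathcal G}$ and $k\le R$, we get $|\Phi(v)-\ell(v)|\le4R^2\delta|v|_{\mathcal G}^2$.

Consequently, let $\zeta,\zeta'$ be random elements of $\Lambda$ which are independent of $U$, have the same mean, and satisfy $|\zeta|_{\mathcal G},|\zeta'|_{\mathcal G}\le4R^2$. Then
$$|\mathbb E\psi(U+\zeta)-\mathbb E\psi(U+\zeta')|\le128R^6\delta.\tag{7.1}$$

The individual $\xi_i$ need not have mean zero, so we centre the partial sums by randomised rounding. Let $\omega$ be uniform in $[0,1)^M$ and independent of everything else. With floors taken coordinatewise, put
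$$\mu_i=\sum_{l\le i}\mathbb E\xi_l,\qquad\rho_i=k\lfloor\omega+\mu_i/k\rfloor,\qquad S_i=\sum_{l\le i}\xi_l-\rho_i\in\Lambda.$$
Then $\mathbb E\rho_i=\mu_i$. Since $\mu_0=\mu_h=0$, we have $S_0=0$ and $S_h=z$.

Let $I$ be the set of coordinates on which $\xi_i$ can be non-zero, so $|I|\le R^2$. Condition on $\xi_1,\dots,\xi_{i-1}$ and on $\omega_j$ for $j\notin I$, and let $w$ be any possible value of $S_{i-1}$. Then $S_{i-1}-w$ is supported on $I$ and has entries in $\{0,\pm k\}$. So $|S_{i-1}-w|_{\mathcal G}\le R^2$.

The vector $\rho_i-\rho_{i-1}$ is also supported on $I$. Therefore $S_i-S_{i-1}=\xi_i-(\rho_i-\rho_{i-1})$ has conditional mean zero, and $|S_i-S_{i-1}|_{\mathcal G}\le1+R+R^2$. So (7.1) applies to the function $\psi(\cdot+w)$, with $\zeta=S_{i-1}-w$ and $\zeta'=S_i-w$.

Averaging over the conditioning and summing over $i$ gives $|\mathbb E\psi(U+z)-\mathbb E\psi(U)|\le128R^6\delta h$. Finally, take $\psi$ to be the distance to $\operatorname{supp}U$. ∎

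*Proof of Lemma 3.4.* Put $\delta=\varepsilon/(128R^6)$, and let $A_1,\dots,A_{2r}$ be the given rich systems. For large $c_0$, Lemma 6.1 gives independent $(\delta/4)$-smooth random vectors $Y_j\in\Sigma(A_j)$. Let $Q_j$ be the law of $Y_j$.

For $i\in[r]$, put $s_i=Y_{2i-1}+Y_{2i}$, and let $P_i$ be the conditional law of $Y_{2i-1}$ given $s_i$. For each $g\in\mathcal G$,
$$\mathbb E\|P_i-P_i^g\|_1=\sum_{x,s}\big|Q_{2i-1}(x)Q_{2i}(s-x)-Q_{2i-1}(x-g)Q_{2i}(s-x+g)\big|\le\delta/2.$$
So $\|P_i-P_i^g\|_1\le\delta$ with probability at least $1/2$, independently for different $i$. As $2^r>|\mathcal G|$, we can fix $s_1,\dots,s_r$ so that for each $g\in\mathcal G$ this inequality holds for some $i$.

Let $U$ be the sum of independent vectors with laws $P_1,\dots,P_r$. Convolution does not increase $\ell_1$-distances, so $U$ is $\delta$-smooth. Put $a_0=\sum_is_i\in\Sigma(A)$.

If $u_i,u_i'\in\operatorname{supp}P_i$, then $u_i\in\Sigma(A_{2i-1})$ and $s_i-u_i'\in\Sigma(A_{2i})$. Summing over $i$, we obtain
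$$a_0+u-u'\in\Sigma(A)\qquad\text{for all }u,u'\in\operatorname{supp}U.$$
Hence, for every outcome of $U$ and $z$,
$$\min_{a\in\Sigma(A)}|z+a-a_0|_{\mathcal G}\le\min_{u'\in\operatorname{supp}U}|U+z-u'|_{\mathcal G}.$$
Lemma 7.1 completes the proof. ∎

## 8. Random hypergraphs

*Proof of Theorem 1.2.* Let $G=G^{(k)}(n,p)$ and $C'=C+3$. We may assume that $\varepsilon<1/2$. With high probability, all codegrees of $G$ are $(1\pm\varepsilon/4)pn$. Moreover, in the link graph of every $(k-2)$-set, all vertex sets $W_1,W_2$ satisfy
$$e(W_1,W_2)\le p|W_1||W_2|+\tfrac\varepsilon2pn\sqrt{|W_1||W_2|},\tag{8.1}$$
where ordered pairs are counted. Indeed, by the matrix Bernstein inequality [15], the adjacency matrix of a given link differs from $p$ times the all-ones matrix by at most $\varepsilon pn/2$ in operator norm, except with probability $2n\exp(-\Omega_\varepsilon(pn))$.

Let $H\subseteq G$ be as in the theorem. We first show that $H$ is a $\gamma$-expander for some $\gamma=\gamma(\varepsilon)>0$.

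Let $|S|=k-2$, and consider a set of $w\le n$ vertices in the bipartite double cover of the link graph of $S$ in $H$. By (8.1), the number of edges leaving this set is at least
$$(\tfrac12+\varepsilon)pnw-\tfrac12pw^2-\tfrac\varepsilon2pnw\ge\tfrac\varepsilon2pnw.$$
All degrees are at most $2pn$, so the double cover has spectral gap at least $\varepsilon^2/32$. Its spectrum consists of the eigenvalues of $L(S)$ and their negatives, which gives the two-sided bound.

For $|S|\le k-3$, the graph $L(S)$ is complete and its weights differ by a factor of at most $4$. So it has a two-sided gap bounded below by an absolute constant.

If $k\ge4$, every triple is a face of $H$. Hence the tour class is zero and Theorem 1.1 applies.

For $k=3$ we use a cone argument, as in [10, 13]. Let $T$ be an antisymmetric $\mathbb F_3$-valued function on pairs, whose Hamming distance from the coboundaries is $j\ge1$. Call a triple *violated* if $\Delta\ne0$ on it. Call a pair *heavy* if it lies in at least $(1-\varepsilon)n/3$ violated triples of the complete $3$-graph.

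We claim that the number $m$ of heavy pairs is at least $j/3$. Choose a vertex $v$ in at most $2m/n$ heavy pairs, and add a coboundary to $T$ so that $T(v,\cdot)=0$. If none of $va$, $vb$, $ab$ is heavy, then there is $c$ such that none of $vac$, $vbc$, $abc$ is violated. This forces $T(a,b)=0$. Hence $j\le m+(2m/n)n=3m$, as claimed.

Fix $\lceil j/3\rceil$ heavy pairs, and count their incidences with violated triples of $G$. Each triple contributes at most $3$. By Chernoff's bound, the count is at least $(1/3-\varepsilon/2)pn\lceil j/3\rceil$, except with probability $\exp(-\Omega_\varepsilon(pnj))$. Modulo coboundaries there are at most $n^{2j}$ choices for $T$. So with high probability this bound holds for all $T$.

The codegrees of $G-H$ are at most $(1/3-3\varepsilon/4)pn$. Therefore $H$ contains at least $\varepsilon pnj/36$ violated triples, for every such $T$.

Partition $H$ at random into $\lfloor pn/\log^2n\rfloor$ parts. A given part contains no violated triple of $T$ with probability at most $\exp(-\varepsilon j\log^2n/36)$. By another union bound, there is a partition in which every part contains a violated triple of every $T$ that is not a coboundary. Thus all parts are full, and the first homology of $H$ over $\mathbb F_3$ is trivial. Theorem 1.1 applies again. ∎

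*Proof of Corollary 1.3.* Split the vertices $v_1,\dots,v_n$ into four nearly equal intervals $V_1,\dots,V_4$, indexed modulo $4$. Split the $(k-1)$-subsets of each interval into $100$ nearly equal classes, indexed modulo $100$.

For each $i<n$, with $v_i\in V_j$, choose $k-1$ sets $S\subseteq V_{j+2}$ of class $i$ such that $S\cup v_i$ and $S\cup v_{i+1}$ are both edges. With high probability this is possible, since the number of candidates is binomial with mean $\Omega(p^2n^{k-1})\gg\log n$. All the chosen edges are distinct, because each determines its set $S$, and consecutive indices use different classes.

We delete one edge from each chosen pair. The effect on the degrees of the vertices of $S$ does not depend on which one we delete. So, making the choices for $i=1,\dots,n-1$ in turn, we can make the final degree of $v_i$ divisible by $k$. The degree of $v_n$ is then divisible by $k$ as well, since the degree sum is.

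A $(k-1)$-set $S'$ lies in at most $2k^2$ deleted edges $S\cup v_l$ with $v_l\in S'$. In any other deleted edge containing it, $S=S'$ and $l$ lies in one of two residue classes modulo $100$. With high probability there are at most $pn/20$ such edges for every $S'$. So the remaining $k$-graph has minimum codegree at least $0.9pn$, and Theorem 1.2 gives it an Euler tour. ∎

## 9. Concluding remarks

The logarithms in Theorem 1.1 come from union bounds, from the diameter of the digraph of arcs, and from the number of absorbing rounds. We know of no example showing that they are needed.

**Question 9.1.** For $k\ge4$, does Theorem 1.1 hold with $D$ depending only on $k$ and $\gamma$?

For $k=3$, the full subgraphs are used only to ensure that random subgraphs generate the whole lattice. We do not know whether this assumption can be dropped.

In dense hypergraphs, the codegree thresholds for Euler tours and for decompositions into tight cycles coincide [11]. Our tours repeat vertices, and the argument above does not split them into cycles.

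**Question 9.2.** Under the hypotheses of Theorem 1.1, does every $k$-graph with an Euler tour decompose into tight cycles?

## References

1. V. L. Alev and L. C. Lau, Improved analysis of higher order random walks and applications, *Proc. STOC* (2020).
2. F. Chung, P. Diaconis and R. Graham, Universal cycles for combinatorial structures, *Discrete Math.* 110 (1992), 43–59.
3. E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, *Geom. Funct. Anal.* 20 (2010), 1367–1396.
4. R. J. Gardner, The Brunn–Minkowski inequality, *Bull. Amer. Math. Soc.* 39 (2002), 355–405.
5. S. Glock, F. Joos, D. Kühn and D. Osthus, Euler tours in hypergraphs, *Combinatorica* 40 (2020), 679–690.
6. D. R. Karger, Random sampling and greedy sparsification for matroid optimization problems, *Math. Program.* 82 (1998), 41–81.
7. T. Kaufman and I. Oppenheim, High order random walks: beyond spectral gap, *Combinatorica* 40 (2020), 245–281.
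8. G. Kuperberg, S. Lovett and R. Peled, Probabilistic existence of regular combinatorial structures, *Geom. Funct. Anal.* 27 (2017), 919–972.
9. D. A. Levin and Y. Peres, *Markov Chains and Mixing Times*, 2nd ed., Amer. Math. Soc., 2017.
10. N. Linial and R. Meshulam, Homological connectivity of random 2-complexes, *Combinatorica* 26 (2006), 475–487.
11. A. Lo, S. Piga and N. Sanhueza-Matamala, Cycle decompositions in $k$-uniform hypergraphs, *J. Combin. Theory Ser. B* 167 (2024), 55–103.
12. Z. Lonc, P. Naroski and P. Rzążewski, Tight Euler tours in uniform hypergraphs – computational aspects, *Discrete Math. Theor. Comput. Sci.* 19 (2017).
13. R. Meshulam and N. Wallach, Homological connectivity of random $k$-dimensional complexes, *Random Structures Algorithms* 34 (2009), 408–417.
14. S. Piga and N. Sanhueza-Matamala, Cycle decompositions in 3-uniform hypergraphs, *Combinatorica* 43 (2023), 1–36.
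15. J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), 389–434.
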